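# A short proof of the Parter–Tzalik theorem on deterministic connectivity oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parter and Tzalik proved that an $n$-vertex graph can be encoded in $\widetilde O(n\min\{f^{2/5},n^{3/4}\})$ bits so that its connected components can be recovered after any $f$ of its edges fail. We give a short proof with a single construction and no expanders or cut sparsifiers. The proof also gives more: the space is $\widetilde O(n\min\{f^{2/5},(fn)^{1/4}\})$, and polynomial-time encoding no longer costs a factor $n^{o(1)}$.

## 1. Introduction

A *connectivity oracle for $f$ failures* is an encoding of a simple $n$-vertex graph $G$. From the encoding and any set $F\subseteq E(G)$ with $|F|\le f$, a decoder must report the components of $G-F$. The failed edges are given only by their endpoints.

### Previous results

Sparse certificates give deterministic oracles of $\widetilde O(fn)$ bits [NI]. Khanna, Konrad and Putterman reduced this to $\widetilde O(\sqrt f\,n)$ [KKP]. If each query may be answered wrongly with small probability, $\widetilde O(n)$ bits suffice [AGM, DP].

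The best deterministic bound is the main theorem of Parter and Tzalik [PT, Theorem 1.1]:
$$\widetilde O\bigl(n\min\{f^{2/5},n^{3/4}\}\bigr)\ \text{bits}.$$
In particular, $\widetilde O(n^{7/4})$ bits suffice for any number of failures. Their space grows by a factor $n^{o(1)}$ if the encoder must run in polynomial time. Their decoder uses time $2^{\min\{f,n\}}\operatorname{poly}(n)$ and $\widetilde O(n)$ bits of working space.

Their proof, the only one I know of, uses two constructions. Both rest on a "cut amplification" analysis of lossless expanders. The bound $f^{2/5}n$ also needs the Batson–Spielman–Srivastava sparsifier [BSS]. The bound $n^{7/4}$ needs a halving hierarchy, built with Zouzias's matrix balancing algorithm [Z]. Polynomial-time encoding further needs explicit unbalanced lossless expanders.

Parter and Tzalik also prove a lower bound of $\widetilde\Omega(f^{1/4}n)$ bits and give a larger oracle with fast queries. Those are separate theorems and are not treated here.

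### What is new

**Theorem 1.** Let $n\ge2$ and $1\le f\le\binom n2$. A deterministic polynomial-time algorithm encodes any simple $n$-vertex graph $G$ in
$$O\Bigl(n\cdot\min\bigl\{f^{2/5},\,(fn\log n)^{1/4}\bigr\}\cdot\log^3 n\Bigr)$$
bits. Given the encoding and any $F\subseteq E(G)$ with $|F|\le f$, a deterministic decoder reports the components of $G-F$. It uses time $2^{\min\{f,n\}}\operatorname{poly}(n)$ and $O(n\log n)$ bits of working space.

Since $(fn)^{1/4}\le n^{3/4}$, this contains [PT, Theorem 1.1] together with its decoding guarantees. It removes the factor $n^{o(1)}$, and it saves a polynomial factor when $f=n^c$ with $5/3<c<2$.

The proof makes two simplifications.

1. **Interpolation replaces expanders (Lemma 2).** Each vertex stores power sums of the binary prefixes of its neighbours' names. Two uses of Lagrange interpolation show that these sums detect every small nonempty cut. This replaces the lossless expanders, their explicit construction, and the amplification lemmas of [PT, §4.1].
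2. **One construction covers all $f$ (Lemma 3).** We cut the sorted edge list greedily into runs and give each run a sign. Both space bounds then come from choosing one parameter, and no sparsifier theorem is needed.

Beyond elementary facts, the only result we quote is the Golden–Thompson inequality [B, (IX.19)]:
$$\operatorname{tr}e^{Y+Z}\le\operatorname{tr}(e^Ye^Z)\qquad\text{for real symmetric matrices }Y,Z.$$

### Borrowed ideas

The overall plan is from [PT]: a sketch detects cuts with few surviving edges, and a count detects cuts with many. The antisymmetric sum (1), the halving recursion and the use of matchings are also theirs. Cancelling the edges inside a vertex set goes back to [AGM]. Power sums are Reed–Solomon syndromes, which were used for fault-tolerant connectivity in [IEWM].

In Lemma 3, the trace count is the usual leverage-score bound [SS], and the additive error term is in the spirit of [BST]. The choice of signs is Oliveira's argument [O], made greedy as in [Z].

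**Notation.** The vertex set is $V=\{0,\dots,n-1\}$. For an edge set $D$ and $S\subseteq V$, let $c_D(S)$ be the number of edges of $D$ with exactly one end in $S$. The Laplacian $L_D$ is given by $x^{\mathsf T}L_Dx=\sum_{uv\in D}(x_u-x_v)^2$, so $c_D(S)=\mathbf 1_S^{\mathsf T}L_D\mathbf 1_S$. We write $A\preceq B$ when $B-A$ is positive semidefinite. Put $\ell=\lceil\log_2 3n\rceil$.

## 2. Detecting a small cut

**Lemma 2.** For every integer $b\ge1$, an edge set $D$ has a sketch of $O(n\sqrt b\log^2n)$ bits with the following property. Given the sketch, $F\subseteq D$ and $S\subseteq V$, one can run a test that accepts if $c_{D\setminus F}(S)=0$ and rejects if $1\le c_{D\setminus F}(S)\le b$. Sketching and testing take time polynomial in $n$ and $b$.

*Proof.* Let $t=\lceil2\sqrt b\,\rceil$ and fix a prime $q$ with $n<q\le2n$. Let $\mathcal P$ consist of the functions $V\to\mathbb F_q$ given by
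$$v\mapsto\lfloor v/2^j\rfloor^{\,i},\qquad 0\le i<t,\quad 0\le j\le\lceil\log_2n\rceil,$$
where $0^0=1$. The sketch stores $\sum_{v:\,uv\in D}\varphi(v)$ for every $u\in V$ and $\varphi\in\mathcal P$. It has the stated size.

Subtracting the terms that come from $F$ gives $s_\varphi(u)=\sum_{v:\,uv\in D\setminus F}\varphi(v)$. Let $K$ be the set of edges of $D\setminus F$ that cross $S$. We can compute
$$\Omega(\varphi,\psi):=\sum_{u\in S}\bigl(\varphi(u)s_\psi(u)-\psi(u)s_\varphi(u)\bigr)=\sum_{\substack{uv\in K\\ u\in S,\ v\notin S}}\bigl(\varphi(u)\psi(v)-\psi(u)\varphi(v)\bigr).\tag{1}$$
The equality holds because the two contributions of an edge inside $S$ cancel. The test accepts if and only if $\Omega$ vanishes on $\mathcal P\times\mathcal P$. So it accepts when $K$ is empty.

Suppose $1\le|K|\le b$. As $\Omega$ is bilinear, it suffices to find $\varphi,\psi$ in the span of $\mathcal P$ with $\Omega(\varphi,\psi)\ne0$.

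Let $X$ be the set of endpoints of $K$. Group the vertices $v\in X$ by the value of $\lfloor v/2^j\rfloor$, taking the least $j$ that gives at most $t$ groups. We claim that some group $T$ has at most $t$ neighbours in the graph $K$.

- If $j=0$, then $|X|\le t$, and any group will do.
- If $j>0$, there are more than $t/2$ groups, because passing from $j-1$ to $j$ at most halves their number. So some group contains fewer than $2b/(t/2)\le t$ of the $2|K|$ edge ends.

Let $W$ be the set of $K$-neighbours of $T$, so $1\le|W|\le t$. Pick $w\in W$. By interpolation, there are

- a polynomial $\varphi$ in $\lfloor v/2^j\rfloor$, of degree less than $t$, that is $1$ on $T$ and $0$ on $X\setminus T$;
- a polynomial $\psi$ in $v$, of degree less than $t$, that is $1$ at $w$ and $0$ on $W\setminus\{w\}$.

Both lie in the span of $\mathcal P$. For an edge $xy\in K$, the product $\varphi(x)\psi(y)$ is $1$ if $x\in T$ and $y=w$, and is $0$ otherwise. All the nonzero products enter (1) with the same sign: plus if $w\notin S$, and minus if $w\in S$. Hence $\Omega(\varphi,\psi)=\pm d$, where $d$ is the number of $K$-neighbours of $w$ in $T$. Since $1\le d<q$, this is nonzero. ∎

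## 3. Splitting the edges evenly

The next lemma sets a few edges aside and splits the rest into two parts with nearly equal cuts. The split has a short description.

**Lemma 3.** Let $k\ge2$ be an integer. Any edge set $E$ can be partitioned into $R$, $E^+$ and $E^-$, deterministically and in time polynomial in $n$ and $k$, so that:

1. $|R|\le2\ell k^2n$, and $|R|\le n$ if $f\ge4\ell k^2n$.
2. From $R$ and $|R|+1$ further bits, one can tell which part contains any given edge of $E$.
3. $|E^-|\le|E|/2$, and for every $S\subseteq V$,
$$\bigl|c_{E^+}(S)-c_{E^-}(S)\bigr|\le\frac{c_E(S)+f}{k}.\tag{2}$$

*Proof.* Put $\eta=1/(2\ell k^2)$ and $N=L_E+(f/n)I$. For $D\subseteq E$ let $M(D)=N^{-1/2}L_DN^{-1/2}$. These matrices are positive semidefinite, they add over disjoint sets, and $M(E)\preceq I$.

**Runs.** Give the pair $uv$ the colour $(u+v)\bmod n$. Each colour class is a matching. Order all pairs by colour, breaking ties lexicographically.

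Scan $E$ in this order, keeping a current run $Q$ that is initially empty. If the next edge $e$ satisfies $M(Q\cup\{e\})\preceq\eta I$, add it to $Q$. Otherwise put $e$ in $R$, close $Q$, and start a new empty run. This produces runs $Q_1,\dots,Q_m$, possibly empty, where $m=|R|+1$.

If $e$ closes $Q$, then $M(Q\cup\{e\})$ has an eigenvalue greater than $\eta$, so its trace exceeds $\eta$. These sets $Q\cup\{e\}$ are disjoint and $\operatorname{tr}M(E)\le n$. Hence $|R|\le n/\eta=2\ell k^2n$.

If $f\ge4\ell k^2n$, then every matching $D\subseteq E$ has $L_D\preceq2I\preceq\eta N$, that is, $M(D)\preceq\eta I$. If two consecutive edges of $R$ had the same colour, the second and the run it closes would form a matching, which is impossible. So the colours along $R$ strictly increase, and $|R|\le n$. This proves part 1.

**Signs.** Let $A_i=2\ell k\,M(Q_i)$. Since $M(Q_i)^2\preceq\eta M(Q_i)$, we have
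$$\sum_iA_i^2\preceq4\ell^2k^2\eta\,I=2\ell I.$$
We choose signs $\sigma_1,\dots,\sigma_m\in\{\pm1\}$ in turn, using the potential
$$\Phi_j=\sum_{s=\pm1}\operatorname{tr}\exp\Bigl(\sum_{i\le j}\bigl(s\sigma_iA_i-\tfrac12A_i^2\bigr)\Bigr),\qquad\Phi_0=2n.$$
For symmetric $Y$ and $A$, Golden–Thompson and the inequality $\cosh x\le e^{x^2/2}$ give
$$\tfrac12\sum_{\sigma=\pm1}\operatorname{tr}e^{Y+\sigma A-A^2/2}\le\operatorname{tr}\bigl(e^Y\cosh(A)\,e^{-A^2/2}\bigr)\le\operatorname{tr}e^Y.$$
So one of the two choices of $\sigma_j$ has $\Phi_j\le\Phi_{j-1}$. Evaluate both to within $1/(2m)$ and take the smaller. Then $\Phi_m\le2n+1\le e^\ell$.

Both exponents in $\Phi_m$ therefore have all eigenvalues at most $\ell$. It follows that $\pm\sum_i\sigma_iA_i\preceq\ell I+\frac12\sum_iA_i^2\preceq2\ell I$, which says
$$-N/k\ \preceq\ \sum_i\sigma_iL_{Q_i}\ \preceq\ N/k.\tag{3}$$

Let $E^+$ and $E^-$ be the unions of the runs with sign $+1$ and $-1$, respectively. Negate all signs if necessary so that $|E^-|\le|E|/2$. Evaluating (3) at $\mathbf 1_S$ gives (2), because $\mathbf 1_S^{\mathsf T}N\mathbf 1_S\le c_E(S)+f$. This proves part 3.

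An edge of $E\setminus R$ lies in $Q_{i+1}$, where $i$ is the number of edges of $R$ that precede it. So $R$ and the $m$ signs determine its part. This proves part 2.

**Running time.** The scan tests whether the rational matrices $\eta N-L_{Q\cup\{e\}}$ are positive semidefinite. For the signs, conjugation by $N^{1/2}$ preserves traces and turns each $A_i$ into the rational matrix $2\ell kN^{-1}L_{Q_i}$. The eigenvalues of the exponents in $\Phi_j$ are $O(\ell k)$ in absolute value. So polynomially many Taylor terms, in exact rational arithmetic, give the required accuracy. ∎

## 4. Proof of Theorem 1

Fix an integer $k\ge2$, to be chosen below, and put $b=\lceil8f/k\rceil$.

**Encoding.** We define $\operatorname{Enc}(E)$ recursively. If $E$ is empty, it records only that fact. Otherwise split $E$ by Lemma 3 and store

- the set $R$ and the signs;
- the sketch of $E^+$ from Lemma 2;
- $\operatorname{Enc}(E^-)$.

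The number of edges at least halves at each step, so there are $O(\log n)$ levels. The oracle consists of $\operatorname{Enc}(E(G))$ and a spanning forest of $G$.

**Testing one cut.** Given $\operatorname{Enc}(E)$, a set $F\subseteq E$ with $|F|\le f$, and $S\subseteq V$, we decide whether $c_{E\setminus F}(S)=0$. This is trivial if $E$ is empty. Otherwise, since $F\subseteq E$, part 2 of Lemma 3 lets us compute $F^\pm=F\cap E^\pm$. We claim that $c_{E\setminus F}(S)=0$ if and only if all of the following hold:

- **(a)** $c_{R\setminus F}(S)=0$, which we check directly.
- **(b)** $c_{E^-\setminus F^-}(S)=0$, which we decide recursively.
- **(c)** $c_{F^-}(S)-c_{F^+}(S)\le2f/k$.
- **(d)** The test of Lemma 2 accepts $E^+$, $F^+$ and $S$.

Write $x=c_{E\setminus F}(S)$. If $x=0$, then (a), (b) and (d) hold. Also $c_{F^\pm}(S)=c_{E^\pm}(S)$ and $c_E(S)\le f$, so (2) gives (c).

Conversely, assume (a)–(d). By (a) and (b), all $x$ surviving crossing edges lie in $E^+$. Thus
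$$c_{E^+}(S)=c_{F^+}(S)+x,\qquad c_{E^-}(S)=c_{F^-}(S),\qquad c_E(S)\le f+x.$$
Now (c) and (2) give
$$x-\frac{2f}k\ \le\ c_{E^+}(S)-c_{E^-}(S)\ \le\ \frac{2f+x}k.$$
Since $k\ge2$, we get $x\le8f/k\le b$. Then (d) and Lemma 2 force $x=0$, proving the claim.

**Finding the components.** Fix a vertex $v$. Deleting $F$ breaks the stored tree containing $v$ into at most $\min\{f+1,n\}$ pieces. The component of $v$ in $G-F$ is a union of these pieces. It is the smallest such union $S$ that contains $v$ and has $c_{E(G)\setminus F}(S)=0$. Testing all unions, for every $v$, takes time $2^{\min\{f,n\}}\operatorname{poly}(n)$.

The decoder need not store the sets $F^\pm$, since it can trace any edge of $F$ through the levels when needed. It accumulates each count, and each sum (1), term by term. So $O(n\log n)$ bits of working space suffice, with read-only access to the encoding and to $F$.

**Size.** Each level takes $O(n\sqrt b\log^2n+|R|\log n)$ bits. We use the better of two choices of $k$.

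- Take $k=2\lceil f^{1/5}\rceil$. Then $\sqrt b=O(f^{2/5})$ and $|R|=O(nf^{2/5}\log n)$. The total is $O(nf^{2/5}\log^3n)$ bits.
- If $f\ge16\ell n$, we may instead take $k=\lfloor\sqrt{f/(4\ell n)}\rfloor\ge2$. Then $\sqrt b=O((fn\log n)^{1/4})$ and $|R|\le n$. The total is $O(n(fn\log n)^{1/4}\log^3n)$ bits.

If $f<16\ell n$, then $f^{2/5}\le f^{1/2}=O((fn\log n)^{1/4})$, so the first choice already gives the stated bound. In all cases $k$ and $b$ are polynomial in $n$, so the encoder runs in polynomial time. ∎

**Remark on logarithms.** For unrestricted failures, Theorem 1 gives $O(n^{7/4}\log^{13/4}n)$ bits. This equals the bound that [PT] obtain with unlimited encoding time. In the $f^{2/5}$ regime, their bound with unlimited encoding time has $\log^2n$ where ours has $\log^3n$. Their argument for that regime [PT, §4.2] uses the sketch only through the guarantee in Lemma 2. Substituting our sketch there gives $O(nf^{2/5}\log^2n)$ bits in polynomial time, at the price of quoting [BSS].

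## References

- **[AGM]** K. J. Ahn, S. Guha and A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.
- **[B]** R. Bhatia. *Matrix Analysis*. Springer, 1997.
- **[BSS]** J. Batson, D. A. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. STOC 2009.
- **[BST]** N. Bansal, O. Svensson and L. Trevisan. New notions and constructions of sparsification for graphs and hypergraphs. FOCS 2019.
- **[DP]** R. Duan and S. Pettie. Connectivity oracles for graphs subject to vertex failures. *SIAM J. Comput.* 49, 2020.
- **[IEWM]** T. Izumi, Y. Emek, T. Wadayama and T. Masuzawa. Deterministic fault-tolerant connectivity labeling scheme. PODC 2023; arXiv:2208.11459.
- **[KKP]** S. Khanna, C. Konrad and A. Putterman. SODA 2027, to appear. The bound is quoted from [PT].
- **[NI]** H. Nagamochi and T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica* 7, 1992.
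- **[O]** R. I. Oliveira. Sums of random Hermitian matrices and an inequality by Rudelson. *Electron. Commun. Probab.* 15, 2010; arXiv:1004.3821.
- **[PT]** M. Parter and E. Tzalik. Deterministic fault-tolerant connectivity oracles with subquadratic space. arXiv:2611.06857, 2026.
- **[SS]** D. A. Spielman and N. Srivastava. Graph sparsification by effective resistances. *SIAM J. Comput.* 40, 2011.
- **[Z]** A. Zouzias. A matrix hyperbolic cosine algorithm and applications. ICALP 2012; arXiv:1103.2793.
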